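\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Optimal paths for symmetric actions in unitary groups\\ of $C^*$-algebras and their homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cL$ be a convex, unitarily invariant Lagrangian on a unital $C^*$-algebra $\cA$. We prove that the path $e^{itz}$, $0\le t\le1$, minimizes the action of $\cL$ in the unitary group whenever $\|z\|\le\pi$, and we find all the minimizers when $\cL$ is strictly convex. This extends a theorem of Antezana, Larotonda and Varela from matrices to every $C^*$-algebra. We then consider the homogeneous spaces $\cU(\cA)/\cU(\cB)$. For every finite $\cL$ and every subalgebra $\cB$, a minimal lifting generates an optimal path if its operator norm is at most $\pi/6$. For a class of Lagrangians that contains the $p$-norms with $p\ge2$, we obtain the sharp bound $\pi/2$. For general unitarily invariant norms the bound $\pi/2$ is false, already in the flag manifold of $\mathbb C^3$.
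\end{abstract}

\section{Introduction}

The unitary group $\cU(\cA)$ of a unital $C^*$-algebra is a Banach--Lie group, and the geodesics of its canonical connection are the curves $t\mapsto ue^{itz}$ with $z$ Hermitian. These curves do not depend on any metric, so one may ask which variational problems they solve. Given a convex Lagrangian $\cL\ge0$ on $\cA$ with $\cL(0)=0$ and
\begin{equation}\label{inv}
\cL(uxv)=\cL(x)\qquad (x\in\cA,\ u,v\in\cU(\cA)),
\end{equation}
consider the action of a piecewise $C^1$ curve $\alpha:[0,b]\to\cU(\cA)$,
$$
\cS(\alpha)=\int_0^b\cL(\dot\alpha(t))\,dt .
$$
For $\cA=M_n(\mathbb C)$, Antezana, Larotonda and Varela \cite{alv} proved that $ue^{itz/b}$ minimizes $\cS$ when $\|z\|\le\pi$. They also proved that it is the only minimizer when $\cL$ is strictly convex and $\|z\|<\pi$. For unitarily invariant matrix norms, see also the earlier work of Szarek \cite{szarek}.

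In infinite dimensions, minimality up to $\|z\|=\pi$ is known in particular cases: the operator norm \cite{atkin,pr}, certain $p$-norms given by a trace (see \cite{al,alr} and their references), and symmetrically normed ideals of compact operators \cite[Appendix]{alv}. Larotonda \cite{lar19} proved minimality near the identity for bi-invariant Finsler metrics on a large class of Lie groups, and compact groups were studied further in \cite{lm}. The proof in \cite{alv} rests on Thompson's formula for a product of exponentials \cite{thompson}. That formula has versions for compact operators and for embeddable II$_1$ factors \cite{alv2}, but in a general $C^*$-algebra a product of exponentials need not be an exponential. This leads to our first question.

\begin{problem}\label{p1}
Does the theorem of \cite{alv} hold for every unital $C^*$-algebra and every Lagrangian as above?
\end{problem}

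We show that it does (Theorems \ref{main} and \ref{unique}). The proof uses neither Thompson's formula nor a trace. It also gives a lower bound for the action between arbitrary endpoints, and this bound is attained in every von Neumann algebra.

A harder problem appears when the final point is free to move in a coset of $\cU(\cB)$, where $\cB\subset\cA$ is a unital $C^*$-subalgebra. This amounts to looking for optimal paths in $\cU(\cA)/\cU(\cB)$, a family of spaces that includes the Grassmann and flag manifolds. The candidates are the curves $e^{itz}$ where $z$ is a \emph{minimal lifting}, which means that $\cL(z)\le\cL(z+y)$ for all Hermitian $y\in\cB$.

When $\cL$ is the operator norm, Dur\'an, Mata-Lorenzo and Recht \cite{dmr} proved that these curves are optimal if $\|z\|\le\pi/2$. For the Schatten norms with $p$ even, optimality was obtained in \cite{alr} when $\|z\|_p\le\pi/4$, and \cite{acl} has partial results in finite von Neumann algebras. Recently Larotonda \cite{lar26} treated all unitarily invariant norms $\|\cdot\|_\phi$ on matrices, normalized on rank-one projections, under the hypothesis $\|z\|_\phi<\pi/2$. In \cite{alr} and \cite{lar26} it is the \emph{length} of the curve that must be small. For the trace norm and a lifting whose $n$ eigenvalues have equal modulus, the hypothesis of \cite{lar26} reads $\|z\|<\pi/(2n)$. In the unitary group and in the Grassmannian \cite{alv}, by contrast, only the operator norm of the exponent matters.

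\begin{problem}\label{p2}
Is there a constant $r>0$, independent of $\cA$, $\cB$ and $\cL$, such that every minimal lifting with $\|z\|\le r$ generates an optimal path in $\cU(\cA)/\cU(\cB)$? Can one take $r=\pi/2$?
\end{problem}

For finite-valued Lagrangians our answers are as follows.
\begin{itemize}
\item The constant $r=\pi/6$ always works (Theorem \ref{general}).
\item The constant $r=\pi/2$ works, and is sharp, for Lagrangians of \emph{quadratic type} (Theorem \ref{quadratic}). These include the kinetic energy, the $p$-norms for all real $p\ge2$, and the operator norm.
\item In general $r=\pi/2$ does not work. No universal constant can exceed the root $r_0=1.1655\ldots$ of $\tan r=2r$ (Theorem \ref{counter}).
\end{itemize}
We do not determine the best universal constant, which therefore lies in $[\pi/6,r_0]$. For norms of quadratic type our result contains \cite[Theorem 1.1]{lar26}; for general norms the two results complement each other.

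\section{Preliminaries}

Throughout, $\cA$ is a unital $C^*$-algebra with norm $\|\cdot\|$, and $\cA_h$ is its Hermitian part. We write $|x|=(x^*x)^{1/2}$ and $\re x=(x+x^*)/2$, and $x_+$ is the positive part of $x\in\cA_h$. All curves are piecewise $C^1$. The \emph{angle} of a unitary $u$ is
$$
\Theta(u)=\arccos(\re u)\in\cA .
$$
It is obtained by applying to $u$ the continuous function $e^{i\theta}\mapsto|\theta|$, $|\theta|\le\pi$, so it exists even if $u$ has no logarithm in $\cA$. For $z\in\cA_h$ we have $\Theta(e^{iz})\le|z|$, with equality if $\|z\|\le\pi$.

\subsection{Symmetric Lagrangians}

\begin{fed}
A \emph{symmetric Lagrangian} is a convex, lower semicontinuous function $\cL:\cA\to[0,\infty]$ that satisfies $\cL(0)=0$ and \eqref{inv}. It is \emph{finite} if it omits the value $\infty$; in that case it is continuous, since $\cA$ is a Banach space. A \emph{symmetric seminorm} is a continuous seminorm that satisfies \eqref{inv}.
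\end{fed}

The value $\infty$ is allowed in order to include examples such as the $L^p$-norms, $1\le p<\infty$, of a semifinite von Neumann algebra.

\begin{pro}\label{props}
Let $\cL$ be a symmetric Lagrangian.
\begin{enumerate}
\item[(P1)] $\cL(cxd)\le\cL(x)$ if $\|c\|,\|d\|\le1$.
\item[(P2)] $\cL(x)=\cL(|x|)$ for $x\in\cA_h$, and $\cL(x)\le\cL(y)$ if $0\le x\le y$.
\item[(P3)] $\cL$ is a supremum of functions $N-\kappa$, with $N$ a symmetric seminorm and $\kappa\ge0$. If $\cL$ is positively homogeneous, it is a supremum of symmetric seminorms.
\end{enumerate}
\end{pro}
\begin{proof}
By the Russo--Dye theorem the unit ball is the closed convex hull of $\cU(\cA)$, and (P1) follows.

For $x\in\cA_h$, the contractions $c_\eps=x(|x|+\eps)^{-1}$ satisfy $c_\eps|x|\to x$ and $c_\eps x\to|x|$ as $\eps\to0$. If $0\le x\le y$, the contractions $d_\eps=x^{1/2}(y+\eps)^{-1/2}$ satisfy $d_\eps yd_\eps^*\to x$. Thus (P2) follows from (P1) and lower semicontinuity.

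Finally, $\cL$ is the supremum of its continuous real affine minorants $\ell-\kappa$, and $\kappa\ge0$ because $\cL(0)=0$. For such a minorant, $N(x)=\sup_{u,v\in\cU(\cA)}\ell(uxv)$ is a symmetric seminorm with $\ell-\kappa\le N-\kappa\le\cL$. In the homogeneous case, scaling gives $N\le\cL$.
\end{proof}

\subsection{Traces and submajorization}

This subsection is needed only in Section \ref{sgeneral}. A \emph{trace} on a von Neumann algebra $\cM$ is an additive, positively homogeneous, norm lower semicontinuous map $\tau:\cM_+\to[0,\infty]$ with $\tau(0)=0$ and $\tau(x^*x)=\tau(xx^*)$. It need not be normal or semifinite. If $p$ is a projection with $\tau(p)<\infty$, then $\tau$ extends to a bounded tracial functional on $p\cM p$. For $x\in\cM_h$ put
$$
\nu(x)=\tau\big(1_{(0,\infty)}(x)\big).
$$
For matrices with the usual trace, $\nu(x)$ is the number of positive eigenvalues.

\begin{lem}\label{traces}
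Let $x,y\in\cM_h$ and $c\in\cM$.
\begin{enumerate}
\item[(T1)] If $x\le c^*yc$, then $\nu(x)\le\nu(y)$. Hence $\nu(c^*yc)=\nu(y)$ if $c$ is invertible.
\item[(T2)] $\tau((x-\lambda)_+)=\int_\lambda^\infty\nu(x-m)\,dm$.
\item[(T3)] $\tau(|\cdot|)$ is a positively homogeneous symmetric Lagrangian on $\cM$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $p=1_{(0,\infty)}(x)$ and $q=1_{(0,\infty)}(y)$. If $x\le c^*yc$, then $qc$ is injective on the range of $p$. The polar decomposition of $qcp$ shows that $p$ is equivalent to a subprojection of $q$, which gives (T1). For (T2), approximate $(x-\lambda)_+$ uniformly from below by step functions of $x$.

In (T3) only subadditivity needs proof. If $x_1+x_2=v|x_1+x_2|$ is the polar decomposition, then
$$
|x_1+x_2|=\sum_j\re(v^*x_j)\le\frac12\sum_j\big(|x_j|+v^*|x_j^*|v\big),
$$
and $\tau(v^*|x_j^*|v)\le\tau(|x_j^*|)=\tau(|x_j|)$.
\end{proof}

\begin{teo}[Ng--Robert--Skoufranis {\cite[Sections 3 and 4]{nrs}}]\label{nrs}
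Let $x,y\in\cM_+$. If $\tau((x-\lambda)_+)\le\tau((y-\lambda)_+)$ for every trace $\tau$ and every $\lambda\ge0$, then $x$ belongs to the norm closed convex hull of $\{cyc^*:\|c\|\le1\}$.
\end{teo}

\section{Optimality in the unitary group}

We call a curve $t\mapsto ue^{itz}$, with $z\in\cA_h$, a \emph{geodesic segment}. A curve in $\cU(\cA)$ is \emph{optimal} if it minimizes $\cS$ among the curves with the same endpoints and the same interval of parameters.

\subsection{Geodesic segments are optimal}

For normal matrices, the path inequality of Bhatia and Holbrook \cite{bh} comes from splitting a velocity into a part that commutes with the base point and a part tangent to its unitary orbit. The same idea underlies \cite{szarek}, and the Gauss lemma of \cite{lar19} is related to it. In a $C^*$-algebra this splitting may not exist, but ergodic averages give an approximate one, and that is enough.

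\begin{lem}\label{path}
Let $N$ be a symmetric seminorm, and let $f$ be a real function on the unit circle that is $1$-Lipschitz for the arc length. Then every curve $\alpha:[0,b]\to\cU(\cA)$ satisfies
$$
N\big(f(\alpha(b))\big)\le N\big(f(\alpha(0))\big)+\int_0^bN(\dot\alpha(t))\,dt .
$$
\end{lem}
\begin{proof}
The Fej\'er means of $f$ are $1$-Lipschitz and converge uniformly to $f$. So we may assume that $f(\zeta)=\sum c_j\zeta^j$ is a trigonometric polynomial. Then $Df(\zeta)=\sum ijc_j\zeta^j$ has modulus at most $1$ on the circle. The function $F(t)=N(f(\alpha(t)))$ is Lipschitz, so it suffices to prove $F'(t)\le N(\dot\alpha(t))$ at the points where both derivatives exist.

Fix such a point, and write $u=\alpha(t)$ and $\dot\alpha(t)=iuh$ with $h\in\cA_h$. For $r\ge1$ define the Hermitian elements
$$
h_r=\frac1r\sum_{j=0}^{r-1}u^{-j}hu^j,\qquad k_r=\frac1r\sum_{j=0}^{r-1}\ \sum_{0\le l<j}u^{-l}hu^l .
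$$
We have $N(h_r)\le N(h)$, and telescoping gives
$$
h-h_r=k_r-u^*k_ru,\qquad \|uh_r-h_ru\|\le 2\|h\|/r .
$$
Consider $\beta(s)=e^{isk_r}\alpha(t+s)e^{-isk_r}$. Then $F(t+s)=N(f(\beta(s)))$, $\beta(0)=u$, and
$$
\dot\beta(0)=iu(h-k_r+u^*k_ru)=iuh_r .
$$
By the product rule and the bound on $uh_r-h_ru$, the derivative of $\beta(s)^j$ at $s=0$ is $iju^jh_r+O(1/r)$ for each fixed $j\in\mathbb Z$. Hence the derivative of $f(\beta(s))$ at $s=0$ is $Df(u)h_r+O(1/r)$. The triangle inequality and (P1) give
$$
F'(t)\le N\big(Df(u)h_r\big)+O(1/r)\le N(h)+O(1/r).
$$
Since $N(h)=N(\dot\alpha(t))$, letting $r\to\infty$ finishes the proof.
\end{proof}

\begin{teo}\label{main}
Let $\cL$ be a symmetric Lagrangian on a unital $C^*$-algebra $\cA$. Every curve $\alpha:[0,b]\to\cU(\cA)$ from $u$ to $v$ satisfies
\begin{equation}\label{lower}
\cS(\alpha)\ge b\,\cL\big(\Theta(u^*v)/b\big).
\end{equation}
In particular, if $v=ue^{iz}$ with $z\in\cA_h$ and $\|z\|\le\pi$, then $\gamma(t)=ue^{itz/b}$ is optimal, and the minimum of the action is $b\cL(z/b)$.
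\end{teo}
\begin{proof}
Let $N-\kappa\le\cL$ be as in (P3). Lemma \ref{path}, applied to $u^*\alpha$ and $f(e^{i\theta})=|\theta|$, gives
$$
\cS(\alpha)\ge\int_0^bN(\dot\alpha)\,dt-b\kappa\ge b\Big(N\big(\Theta(u^*v)/b\big)-\kappa\Big).
$$
Taking the supremum over $N$ and $\kappa$ we obtain \eqref{lower}. If $u^*v=e^{iz}$ and $\|z\|\le\pi$, then $\Theta(u^*v)=|z|$. By (P2) the right side of \eqref{lower} is then $b\cL(z/b)=\cS(\gamma)$.
\end{proof}

In a von Neumann algebra every unitary is $e^{iz}$ for some Hermitian $z$ with $\|z\|\le\pi$. Thus any two unitaries are joined by a segment that is optimal for all symmetric Lagrangians at once, and \eqref{lower} is the exact value of the minimum.

\begin{rem}
Condition \eqref{inv} cannot be weakened to invariance under conjugation. On $M_n(\mathbb C)$, $n\ge2$, consider the norm $|\tr x|+\|x\|$. Let $z=(2\pi/n)1$ and $w=z-2\pi p$, where $p$ is a rank-one projection. Then $e^{iz}=e^{iw}$, while $z$ and $w$ have norms $2\pi(1+1/n)$ and $2\pi(1-1/n)$ respectively. This disproves the conjecture suggested at the end of \cite[Section 4.1]{lar26}.
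\end{rem}

\subsection{Uniqueness of optimal paths}

We say that $\cL$ is \emph{strictly convex} if it is so on the set where it is finite. The comparison curve $e^{itx}e^{ity}$ used below is borrowed from the study of aligned points in \cite[Section 4]{alv}.

\begin{teo}\label{unique}
Let $\cL$ be a strictly convex symmetric Lagrangian. Then every optimal curve of finite action is a geodesic segment. If $z\in\cA_h$, $\|z\|\le\pi$ and $\cL(z/b)<\infty$, the optimal curves from $u$ to $ue^{iz}$ are exactly the segments $ue^{itw/b}$ with $e^{iw}=e^{iz}$ and $\|w\|\le\pi$. In particular, there is only one if $\|z\|<\pi$.
\end{teo}
\begin{proof}
Let $\alpha$ be optimal with finite action. Let $[t_0,t_1]$ be a subinterval on which any two values of $\alpha$ are at distance less than $\sqrt2$. For $t\in(t_0,t_1)$ write $\alpha(t)=\alpha(t_0)e^{ix}$ and $\alpha(t_1)=\alpha(t)e^{iy}$, with $x,y\in\cA_h$ of norm less than $\pi/2$. By Theorem \ref{main} and convexity,
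$$
\int_{t_0}^{t_1}\cL(\dot\alpha)\ge(t-t_0)\cL\Big(\frac{x}{t-t_0}\Big)+(t_1-t)\cL\Big(\frac{y}{t_1-t}\Big)\ge(t_1-t_0)\cL\Big(\frac{x+y}{t_1-t_0}\Big).
$$
The last term is the action of the curve $\alpha(t_0)e^{isx}e^{isy}$, $0\le s\le1$, reparametrized linearly on $[t_0,t_1]$. This curve joins $\alpha(t_0)$ to $\alpha(t_1)$, so by optimality both inequalities are equalities. Strict convexity gives
$$
x=\frac{t-t_0}{t_1-t_0}(x+y),
$$
and in particular $x$ and $y$ commute. As $\|x+y\|<\pi$, the element $i(x+y)$ is the principal logarithm of $\alpha(t_0)^*\alpha(t_1)$, which does not depend on $t$. Hence $\alpha$ is a segment on $[t_0,t_1]$. Using overlapping intervals, we see that it is a segment on $[0,b]$.

Now suppose that $ue^{itw/b}$ is optimal from $u$ to $ue^{iz}$. Then $\cL(|w|/b)=\cL(|z|/b)$ and $|z|=\Theta(e^{iw})\le|w|$. By (P2), $\cL$ is constant on the line segment from $|z|/b$ to $|w|/b$. Therefore $|w|=|z|$ and $\|w\|=\|z\|\le\pi$. The converse is Theorem \ref{main}. If $\|z\|<\pi$, both $iw$ and $iz$ are the principal logarithm of $e^{iz}$.
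\end{proof}

\section{Optimality in homogeneous spaces}

In this section $\cB\subset\cA$ is a $C^*$-subalgebra containing the unit, and $\cL$ is a \emph{finite} symmetric Lagrangian. We take $b=1$; other intervals reduce to this one on replacing $\cL$ by $b\cL(\cdot/b)$.

\subsection{Minimal liftings}

Curves in $\cU(\cA)/\cU(\cB)$ are, for us, projections of curves $\alpha$ in $\cU(\cA)$. Their \emph{quotient action} is
$$
\overline{\cS}(\alpha)=\int_0^1\overline{\cL}(\alpha^*\dot\alpha)\,dt,\qquad\text{where}\quad\overline{\cL}(x)=\inf_{y\in\cB_h}\cL(x+iy).
$$
It depends only on the projected curve, because for a curve $k$ in $\cU(\cB)$
\begin{equation}\label{gauge}
(\alpha k)^*\frac{d}{dt}(\alpha k)=k^*(\alpha^*\dot\alpha+\dot kk^*)k .
\end{equation}
When $\cL$ is a norm, $\overline\cS$ is the length for the quotient Finsler metric of \cite{dmr,lar26}.

If $z\in\cA_h$ is a minimal lifting, the curve $\gamma_z(t)=e^{itz}$ has $\overline\cS(\gamma_z)=\cL(z)$. We say that $\gamma_z$ is \emph{optimal in $\cU(\cA)/\cU(\cB)$} if $\overline\cS(\alpha)\ge\cL(z)$ for every curve $\alpha$ from $1$ to a point of $e^{iz}\cU(\cB)$.

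\begin{lem}\label{reduction}
Let $z$ be a minimal lifting. Then $\gamma_z$ is optimal in $\cU(\cA)/\cU(\cB)$ provided that
\begin{equation}\label{goal}
\cL\big(\Theta(e^{iz}k)\big)\ge\cL(z)\qquad\text{for all }k\in\cU(\cB).
\end{equation}
\end{lem}
\begin{proof}
Let $\alpha$ go from $1$ to $e^{iz}\cU(\cB)$, and let $\eps>0$. The function $\overline\cL$ is convex and $0\le\overline\cL\le\cL$, so it is continuous. By compactness there is a step function $y:[0,1]\to\cB_h$ with $\cL(\alpha^*\dot\alpha+iy)\le\overline\cL(\alpha^*\dot\alpha)+\eps$. Solve $\dot k=iyk$, $k(0)=1$, in $\cU(\cB)$. The curve $\alpha k$ also goes from $1$ to $e^{iz}\cU(\cB)$. By \eqref{gauge}, \eqref{lower} and \eqref{goal},
$$
\overline\cS(\alpha)+\eps\ge\cS(\alpha k)\ge\cL(z).\qedhere
$$
\end{proof}

We will use two standard facts. A \emph{subgradient} of $G:\cA_h\to\mathbb R$ at $z$ is a bounded Hermitian functional $\varphi$ on $\cA$ such that $G(x)\ge G(z)+\varphi(x-z)$ for all $x\in\cA_h$.
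\begin{enumerate}
\item[(S1)] If $G$ is convex and continuous, and $z$ minimizes $G$ on $z+V$ for a real subspace $V$, then some subgradient at $z$ vanishes on $V$. This is the Hahn--Banach theorem.
\item[(S2)] If $G$ is invariant under unitary conjugation, every subgradient $\varphi$ at $z$ \emph{commutes with $z$}, that is, $\varphi(zx)=\varphi(xz)$ for all $x$. Indeed, for $x\in\cA_h$ the function $t\mapsto\varphi(e^{itx}ze^{-itx})$ has a maximum at $0$ (compare \cite{lar19,lar26}).
\end{enumerate}

\subsection{Lagrangians of quadratic type}

\begin{fed}
A finite symmetric Lagrangian $\cL$ is of \emph{quadratic type} if $\cL(x)=\psi(\Phi(x^*x))$ for some finite symmetric Lagrangian $\Phi$ and some strictly increasing function $\psi$.
\end{fed}

Examples are the operator norm and, for a bounded trace $\tau$ and $p\ge2$, the functions $\tau(|x|^p)$ and $\tau(|x|^p)^{1/p}$. The $Q$-norms of matrix analysis \cite[Chapter IV]{bhatia} are also of this type.

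\begin{lem}\label{sine}
If $|s|\le\pi/2$ and $\theta\in\mathbb R$, then $\theta^2-s^2\ge2s\sin(\theta-s)$.
\end{lem}
\begin{proof}
The function $h(t)=\sin t-t+t^2/\pi$ vanishes at $0$ and satisfies $h(\pi-t)=h(t)$. Its derivative $\cos t-1+2t/\pi$ is nonpositive for $t\le0$, and it is nonnegative on $[0,\pi/2]$ by concavity of the cosine. Hence $h\ge0$ on $\mathbb R$, and so $|t-\sin t|\le t^2/\pi$. With $t=\theta-s$, the claim reads $t^2+2s(t-\sin t)\ge0$, which follows.
\end{proof}

We transfer this scalar inequality to operators in the manner of Klein's trace inequality, with a suitable positive functional in the role of the trace.

\begin{teo}\label{quadratic}
Let $\cL$ be of quadratic type, and let $z$ be a minimal lifting with $\|z\|\le\pi/2$. Then $\gamma_z$ is optimal in $\cU(\cA)/\cU(\cB)$.
\end{teo}
\begin{proof}
Since $\psi$ is strictly increasing, $\Phi(z^2)\le\Phi((z+y)^2)$ for $y\in\cB_h$. Define
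$$
\Psi(x)=\inf\{\Phi(c):c\ge0,\ c\ge x\}\qquad(x\in\cA_h).
$$
This function is convex, order preserving and invariant under conjugation. It equals $\Phi$ on positive elements by (P2). It is bounded on bounded sets, hence locally Lipschitz. For $y\in\cB_h$ and $t\to0$,
$$
\Psi\big(z^2+t(zy+yz)\big)=\Phi\big((z+ty)^2\big)+O(t^2)\ge\Psi(z^2)+O(t^2).
$$
By convexity, $z^2$ minimizes $\Psi$ on $z^2+\{zy+yz:y\in\cB_h\}$. By (S1), $\Psi$ has a subgradient $\rho$ at $z^2$ such that the functional $\varphi(x)=\rho(zx+xz)$ vanishes on $\cB$. Moreover, $\rho$ is positive because $\Psi$ is order preserving.

We may assume that $\rho$ commutes with $z$. To see this, note that for $x\in\cA_h$
$$
\Phi\big((z+x)^2\big)\ge\Phi(z^2)+\varphi(x)+\rho(x^2)\ge\Phi(z^2)+\varphi(x).
$$
By (S2), $\varphi$ commutes with $z$. Therefore each $\rho_t(x)=\rho(e^{itz}xe^{-itz})$ is a positive subgradient of $\Psi$ at $z^2$ that produces the same $\varphi$. Replace $\rho$ by a weak$^*$ cluster point of $T^{-1}\int_0^T\rho_t\,dt$ as $T\to\infty$. The new $\rho$ keeps these properties and is invariant under conjugation by $e^{itz}$. So it commutes with $z$ and with the continuous functions of $z$, and
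\begin{equation}\label{orth}
\rho(zy)=\tfrac12\varphi(y)=0\qquad(y\in\cB).
\end{equation}

Let $u=e^{iz}k$ with $k\in\cU(\cB)$. By Lemma \ref{sine} and the functional calculus of $u$,
$$
D(s)=\Theta(u)^2-s^2+is(e^{-is}u-e^{is}u^*)\ge0\qquad(|s|\le\pi/2).
$$
Take a continuous partition of unity $(\chi_j)$ on $[-\pi/2,\pi/2]$, and a point $s_j$ in the support of each $\chi_j$. Then
$$
\rho\big(\chi_j(z)D(s_j)\big)=\rho\big(\chi_j(z)^{1/2}D(s_j)\chi_j(z)^{1/2}\big)\ge0 .
$$
Summing over $j$ and letting the diameters of the supports tend to zero, we get
$$
0\le\rho\big(\Theta(u)^2-z^2+ize^{-iz}u-ize^{iz}u^*\big)=\rho\big(\Theta(u)^2-z^2\big)+i\rho(zk)-i\rho(zk^*).
$$
The last two terms vanish by \eqref{orth}. Since $\rho$ is a subgradient at $z^2$, it follows that $\Phi(\Theta(u)^2)\ge\Phi(z^2)$. Applying $\psi$ gives \eqref{goal}.
\end{proof}

\begin{rem}
The constant $\pi/2$ is sharp. Let $\cB$ be the diagonal subalgebra of $M_2(\mathbb C)$, let $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and let $z=s\sigma$ with $s>\pi/2$. If $d=\mathrm{diag}(1,-1)$ and $y\in\cB_h$, then $2z=(z+y)-d(z+y)d$. So $z$ is a minimal lifting for every unitarily invariant norm. However, $e^{it(s-\pi)\sigma}$ is a shorter curve, and it ends at $-e^{iz}\in e^{iz}\cU(\cB)$.
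\end{rem}

\subsection{General Lagrangians}\label{sgeneral}

In this subsection $\cM$ is a von Neumann algebra, and
$$
a=\pi/6,\qquad g(\eta)=\max\{-\pi/2,\min\{\eta,\pi/2\}\}.
$$
Our aim is to bound $\Theta(e^{iz}e^{iy})$ from below in terms of $z+g(y)$, when $\|z\|\le a$ and $y$ is not assumed to be small. We start with a scalar estimate.

\begin{lem}\label{scalar}
Let $q(t)=\sin(t/2)/\sin(a-t/2)$. If $0<\mu<2\pi/3$ and $-\pi<\eta<\mu+a$, then
$$
q(\eta+a-\mu)\ge g(\eta)+a-\mu .
$$
\end{lem}
\begin{proof}
We have $q(t)=\frac12\cot(\frac\pi6-\frac t2)-\frac{\sqrt3}2$. Thus $q$ is increasing on $[-3\pi/2,\pi/3)$, concave to the left of $-2\pi/3$, and convex to the right of it. Also $q(0)=0$, $q'(0)=1$, and
$$
q(-\pi)=-\tfrac2{\sqrt3}>-\pi,\qquad q(-\tfrac{5\pi}6)=-1>-\tfrac\pi3,\qquad q(-\tfrac{3\pi}2)=-1-\sqrt3>-\pi .
$$
Using the tangent at $0$ on the convex part, and the values at the endpoints on the concave part, we obtain
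$$
q(t)\ge t\ \text{ on }[-\pi,\tfrac\pi3),\qquad q(t)\ge t+\tfrac\pi2\ \text{ on }[-\tfrac{3\pi}2,-\tfrac{5\pi}6].
$$
If $\eta\ge-\pi/2$, then $\eta+a-\mu\in[-\pi,\pi/3)$ and $\eta\ge g(\eta)$, so the first inequality applies. If $\eta<-\pi/2$, the second one gives
$$
q(\eta+a-\mu)\ge q(-\pi+a-\mu)\ge-\pi/2+a-\mu=g(\eta)+a-\mu .\qedhere
$$
\end{proof}

The next lemma counts angles by means of a Cayley transform and a test operator of Birman--Schwinger type.

\begin{lem}\label{count}
Let $z,y\in\cM_h$, where $\|z\|\le a$ and $y$ has finite spectrum contained in $(-\pi,\pi)$. Let $p_+,p_-$ be projections with $zp_\pm=s_\pm p_\pm$ for some scalars $s_\pm\in[-a,a]$. Then, for every trace and every $m>0$,
$$
\nu\big(\Theta(e^{iz}e^{iy})-m\big)\ge\nu\big(p_+(z+g(y)-m)p_+\big)+\nu\big(p_-(-z-g(y)-m)p_-\big).
$$
\end{lem}
\begin{proof}
Since $\|z+g(y)\|\le2\pi/3$, we may assume that $m<2\pi/3$. Then $C=\cos z+\cos m$ is positive and invertible. Put $u=e^{iz}e^{iy}$, $Y=\tan(y/2)$ and $J=C^{1/2}YC^{1/2}+\sin z$. From $e^{iy}=(1+iY)(1-iY)^{-1}$ we get
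\begin{align*}
(1+iY)(\cos m-\re u)(1-iY)&=YCY+Y\sin z+(\sin z)Y+\cos m-\cos z\\
&=C^{-1/2}(J^2-\sin^2m)C^{-1/2}.
\end{align*}
By (T1),
$$
\nu(\Theta(u)-m)=\nu(\cos m-\re u)=\nu(J-\sin m)+\nu(-J-\sin m).
$$
The substitution $(z,y)\mapsto(-z,-y)$ changes the signs of $J$ and of $z+g(y)$. Moreover,
$$
C^{-1/2}(J-\sin m)C^{-1/2}=Y-\tan\frac{m-z}2 .
$$
It is therefore enough to prove that, if $p$ is a projection with $zp=sp$ and $|s|\le a$, then
\begin{equation}\label{oneside}
\nu\Big(Y-\tan\frac{m-z}2\Big)\ge\nu\big(p(g(y)+s-m)p\big).
\end{equation}

Let $\mu=m+a-s$, so that $\mu\ge m$ and $s-m=a-\mu$. If $\mu\ge2\pi/3$, the right side of \eqref{oneside} is zero. Otherwise put
$$
t_0=\tan\frac{\mu-a}2,\qquad t_1=\tan\frac{\mu+a}2,\qquad\delta=t_1-t_0>0 .
$$
The operator $\tan\frac{m-z}2$ is at most $t_1$, and it equals $t_0$ on the range of $p$. Hence it is at most $t_1-\delta p$. Let $h$ be a real function on the spectrum of $y$, and let $c=h(y)p$. Using $(ph(y)p-p)^2\ge0$, we find
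\begin{align*}
c^*\Big(Y-\tan\frac{m-z}2\Big)c&\ge p\,h(y)^2(Y-t_1)\,p+\delta\,(ph(y)p)^2\ge p\,R(y)\,p,
\end{align*}
where $R(\eta)=h(\eta)^2(\tan\frac\eta2-t_1)+\delta(2h(\eta)-1)$.

Let $\kappa=\delta\cos\frac{\mu+a}2/\cos\frac{\mu-a}2>0$. We choose $h$ so that
$$
R(\eta)\ge\kappa\,(g(\eta)+a-\mu)
$$
at each point $\eta$ of the spectrum of $y$. If $\eta\ge\mu+a$, then $\tan\frac\eta2\ge t_1$, and any sufficiently large $h(\eta)$ will do. If $\eta<\mu+a$, take $h(\eta)=\delta/(t_1-\tan\frac\eta2)$. Then
$$
R(\eta)=\delta\,\frac{\tan\frac\eta2-t_0}{t_1-\tan\frac\eta2}=\kappa\,q(\eta+a-\mu),
$$
and Lemma \ref{scalar} applies. Now \eqref{oneside} follows from (T1).
\end{proof}

\begin{pro}\label{reverse}
Let $z,y\in\cM_h$ have finite spectra, with $\|z\|\le\pi/6$ and $\|y\|<\pi$. Let $E(x)=\sum_je_jxe_j$, where the $e_j$ are the projections onto the eigenspaces of $z$. Then every symmetric seminorm $N$ on $\cM$ satisfies
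$$
N\big(z+E(g(y))\big)\le N\big(\Theta(e^{iz}e^{iy})\big).
$$
\end{pro}
\begin{proof}
Write $X=z+E(g(y))$ and $u=e^{iz}e^{iy}$. By Theorem \ref{nrs}, (P1) and (P2), it suffices to show that
$$
\tau\big((|X|-\lambda_0)_+\big)\le\tau\big((\Theta(u)-\lambda_0)_+\big)
$$
for every trace $\tau$ and every $\lambda_0\ge0$. We may assume that the right side is finite. Fix $\lambda>\lambda_0$; then $\nu(\Theta(u)-\lambda)<\infty$.

The projections $p_\pm=1_{(\lambda,\infty)}(\pm X)$ are mutually orthogonal and commute with every $e_j$. Lemma \ref{count}, applied with one projection equal to $e_j$ and the other equal to $0$, gives
$$
\tau(e_jp_\pm)=\nu\big(e_j(\pm z\pm g(y)-\lambda)e_j\big)\le\nu(\Theta(u)-\lambda).
$$
Hence $\tau(p_\pm)<\infty$.

We now move $z$ to its extreme values on these two projections. Let
$$
d=(a-z)p_+-(a+z)p_-,\qquad z'=z+d,\qquad u'=e^{iz'}e^{iy}=e^{id}u .
$$
Then $\|z'\|\le a$ and $z'p_\pm=\pm ap_\pm$. Apply Lemma \ref{count} to $z'$, and integrate over $m>\lambda$ using (T2). With $T_\pm=p_\pm(a\pm g(y))p_\pm$, the result is
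\begin{equation}\label{one}
\tau\big((\Theta(u')-\lambda)_+\big)\ge\sum_\pm\tau\big((T_\pm-\lambda)_+\big)\ge\sum_\pm\tau\big(p_\pm(a\pm g(y)-\lambda)p_\pm\big).
\end{equation}
Next apply Lemma \ref{path} to the curve $e^{itd}u$, the function $f(e^{i\theta})=(|\theta|-\lambda)_+$, and each symmetric seminorm dominated by $\tau(|\cdot|)$. By (T3) and (P3), taking the supremum gives
\begin{equation}\label{two}
\tau\big((\Theta(u')-\lambda)_+\big)\le\tau\big((\Theta(u)-\lambda)_+\big)+\tau(|d|).
\end{equation}
Here $\tau(|d|)=\sum_\pm\tau((a\mp z)p_\pm)$ is finite. Combining \eqref{one} and \eqref{two},
\begin{align*}
\tau\big((\Theta(u)-\lambda)_+\big)&\ge\sum_\pm\tau\big(p_\pm(\pm z\pm g(y)-\lambda)p_\pm\big)\\
&=\sum_\pm\tau\big(p_\pm(\pm X-\lambda)p_\pm\big)=\tau\big((|X|-\lambda)_+\big).
\end{align*}
The middle equality holds because $E$ preserves the bounded trace $\tau$ on $p_\pm\cM p_\pm$. Letting $\lambda$ decrease to $\lambda_0$ and using lower semicontinuity, we obtain the claim.
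\end{proof}

\begin{teo}\label{general}
Let $\cB\subset\cA$ be a unital inclusion of $C^*$-algebras, and let $\cL$ be any finite symmetric Lagrangian on $\cA$. If $z$ is a minimal lifting with $\|z\|\le\pi/6$, then $\gamma_z$ is optimal in $\cU(\cA)/\cU(\cB)$.
\end{teo}
\begin{proof}
By (S1) and (S2), $\cL$ has a subgradient $\varphi$ at $z$ that vanishes on $\cB$ and commutes with $z$. Regard $\varphi$ as a normal functional on $\cM=\cA^{**}$. By normality, it vanishes on the weak$^*$ closure of $\cB$ and commutes with the spectral projections of $z$. Define a symmetric seminorm on $\cM$ by
$$
N(x)=\sup\{\re\varphi(cxd):c,d\in\cM,\ \|c\|,\|d\|\le1\}.
$$
By Kaplansky's density theorem, the supremum may be taken over $c,d\in\cA$. For such $c,d$ and $x\in\cA_h$, convexity and (P1) give
$$
\cL(x)\ge\cL(\re(cxd))\ge\cL(z)+\re\varphi(cxd)-\varphi(z).
$$
Consequently
\begin{equation}\label{support}
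\cL(x)\ge\cL(z)+N(x)-\varphi(z)\qquad(x\in\cA_h).
\end{equation}

Let $k\in\cU(\cB)$. Write $k=e^{iy}$, where $y\in\cM_h$ is a Borel function of $k$ and $\|y\|\le\pi$. Choose Hermitian step functions $z_n$ of $z$ and $y_n$ of $y$, with $\|z_n\|\le\pi/6$ and $\|y_n\|<\pi$, that converge in norm to $z$ and $y$. Let $E_n$ be the map associated with $z_n$ in Proposition \ref{reverse}. Then $\varphi\circ E_n=\varphi$ and $\varphi(g(y_n))=0$, so
$$
N\big(\Theta(e^{iz_n}e^{iy_n})\big)\ge N\big(z_n+E_n(g(y_n))\big)\ge\varphi\big(z_n+E_n(g(y_n))\big)=\varphi(z_n).
$$
In the limit, $N(\Theta(e^{iz}k))\ge\varphi(z)$. Together with \eqref{support}, this proves \eqref{goal}.
\end{proof}

\subsection{A counterexample in the flag manifolds}

Recall that $r_0=1.1655\ldots$ is the solution of $\tan r=2r$ in $(0,\pi/2)$.

\begin{teo}\label{counter}
Let $r_0<s\le\pi/2$. Let $\cB$ be the diagonal subalgebra of $\cA=M_n(\mathbb C)$, and let $\cL$ be the unitarily invariant norm
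$$
\cL(x)=(n-2)\|x\|+\tr|x| .
$$
If $n$ is large enough, there is a minimal lifting $z$ with $\|z\|=s$ such that $\gamma_z$ is not optimal in $\cU(\cA)/\cU(\cB)$. For $s=\pi/2$ one can take $n=3$.
\end{teo}
\begin{proof}
Let $P$ and $Q$ be the orthogonal projections onto the lines spanned by $(1,\dots,1)$ and $(1,0,\dots,0)$. Put
$$
z=s(2P-1),\qquad\xi=nP-1=(n-2)P+(2P-1).
$$
The second expression for $\xi$ shows that $|\tr(\xi x)|\le\cL(x)$ for all $x$, and that $\tr(\xi z)=2(n-1)s=\cL(z)$. The first shows that $\xi$ has zero diagonal. Hence $\cL(z+y)\ge\tr(\xi(z+y))=\cL(z)$ for $y\in\cB_h$, so $z$ is a minimal lifting.

Let $k=e^{-is(2Q-1)}\in\cU(\cB)$ and $t=1-1/n$. The unitary $e^{iz}k$ is the identity on the orthogonal complement of the plane spanned by the ranges of $P$ and $Q$. On that plane, $2P-1$ and $2Q-1$ are symmetries of trace zero, and their product has trace $4/n-2$. So the restriction of $e^{iz}k$ to the plane has determinant $1$ and trace
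$$
2\cos^2s+(4/n-2)\sin^2s=2-4t\sin^2s .
$$
It follows that $e^{iz}k=e^{iw}$, where $w$ is Hermitian with eigenvalues $\omega,-\omega,0,\dots,0$, and $\omega\in(0,\pi)$ satisfies $\sin(\omega/2)=\sqrt t\,\sin s$.

The segment generated by $w$ goes from $1$ to $e^{iz}\cU(\cB)$, and its quotient action is at most $\cL(w)=n\omega$. This is less than $\cL(z)=2nts$ exactly when $\sqrt t\,\sin s<\sin(ts)$, that is, when
$$
\frac{\sin^2s}{s}<\frac{\sin^2(ts)}{ts}.
$$
The function $\sin^2r/r$ is strictly decreasing on $[r_0,\pi/2]$, so the inequality holds as soon as $(1-1/n)s\ge r_0$. For $s=\pi/2$ and $n=3$, the condition $\sqrt t\,\sin s<\sin(ts)$ reads $\sqrt{2/3}<\sqrt3/2$, which is true.
\end{proof}

\end{document}
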